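\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Pf}{\mathcal P_{\mathrm f}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title[Labelled trees under homomorphisms]{The maximal order type and width\\ of labelled trees under homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite trees with labels in a well quasi order~$Q$ are well quasi ordered by homomorphisms. We determine the maximal order type and the width of this $h$-preorder for every~$Q$, which answers a question of Ilya Smirnov. The values are governed by a transfinite composition of Veblen functions, with one factor for each linear summand of~$Q$.
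\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quasi order. By a $Q$-tree we mean a finite rooted tree in which each node carries a label from~$Q$. The nodes are ordered by the ancestor relation, so that the root is the smallest one. A homomorphism between $Q$-trees $s$ and $t$ is a function $f$ from the nodes of $s$ to the nodes of $t$ such that
\begin{itemize}
\item we have $f(a)\leq f(b)$ whenever we have $a\leq b$, and
\item the label of any node $a$ is smaller than or equal to the label of~$f(a)$.
\end{itemize}
Note that $f$ need not be injective and need not preserve the root. We write $s\leq t$ if there is a homomorphism from $s$ to~$t$. The resulting quasi order $\T(Q)$ is known as the $h$-preorder. In the same way one obtains a quasi order $\F(Q)$ on finite forests, among which we include the empty one.

The $h$-preorder is a basic tool in the classification of discontinuous functions. It appears in the work of P.~Hertling~\cite{hertling} on functions with finite range, and its iterates describe V.~Selivanov's fine hierarchy of partitions~\cite{selivanov}. An infinitary version has been used by T.~Kihara and A.~Montalb\'an~\cite{kihara-montalban} to describe the Wadge degrees of Borel functions with values in a better quasi order.

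A sequence $x_0,x_1,\dots$ in a quasi order~$X$ is called bad if we have $x_i\not\leq x_j$ for all~$i<j$. If all bad sequences are finite, then $X$ is a well quasi order (wqo). In this case the bad sequences form a well founded tree. Its rank is the maximal order type~$o(X)$. The width $w(X)$ is the rank of the subtree that consists of the sequences with pairwise incomparable entries. It follows from Kruskal's theorem~\cite{kruskal} that $\T(Q)$ is a wqo if the same holds for~$Q$. So we can ask for its invariants.

When $Q$ is an antichain with $k\geq 3$ elements, both invariants are equal to the value $\varphi_{k-1}(0)$ of the Veblen hierarchy. This is a result of Selivanov and I.~Smirnov (see the account in~\cite{smirnov}). For an arbitrary wqo with $w(Q)\geq 3$, Smirnov~\cite{smirnov} has recently proved
\begin{equation}\tag{$\dagger$}\label{eq:smirnov}
\varphi_{-1+w(Q)}(0)\leq w(\T(Q))\leq o(\T(Q))\leq\varphi_{-1+o(Q)}(0).
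\end{equation}
The bounds meet if we have $w(Q)=o(Q)$. Smirnov asks for the exact values in the other cases. He points out that they are unknown even for finite orders, and specifically for the powerset $\mathcal P(k)$ of a set with $k\geq3$ elements. Indeed, the only finite partial orders with $w(Q)=o(Q)$ are the antichains.

We answer Smirnov's question for all well quasi orders. To describe the answer, we identify equivalent elements of~$Q$. The computation then has four steps:
\begin{enumerate}
\item Write $Q$ as the linear sum of its blocks~$Q_i$, which are the connected components of its incomparability graph.
\item Assign an ordinal index $\ind(Q_i)$ to each block. This index is either $o(Q_i)$ or its predecessor, according to the criterion in Theorem~\ref{thm:index}. For a finite block it is $|Q_i|-1$.
\item Compose the Veblen functions $\varphi_{\ind(Q_i)}$ along the linear sum. The result is the function $\varphi^{\gamma}$ for $\gamma=\sum_i\omega^{\ind(Q_i)}$, where $\varphi^\gamma$ denotes the transfinite iterate of $\varphi_0$ that is recalled in Section~\ref{sect:weights}.
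\item If $Q$ has a last block and the latter has at least three elements, then we get $o(\T(Q))=w(\T(Q))=\varphi^\gamma(0)$. All other cases reduce to this one by elementary ordinal arithmetic (see Theorem~\ref{thm:main}).
\end{enumerate}
For example, the upper bound in~(\ref{eq:smirnov}) is attained by every finite order that consists of a single block with at least three elements, even if this order has width two. For the powerset with $k\geq 3$ we obtain
\begin{equation*}
w(\T(\mathcal P(k)))=\varphi_{2^k-3}(0)\qquad\text{and}\qquad o(\T(\mathcal P(k)))=\varphi_{2^k-3}(0)+1.
\end{equation*}
Our results also cover forests and all finite iterates of~$\T$. They show that the invariants of $\T(Q)$ are not determined by $o(Q)$ and~$w(Q)$. We do not consider the height of $\T(Q)$ or the case of infinite trees, which Smirnov lists as further directions.

We end the introduction with a comparison to earlier work. Maximal order types of trees go back to D.~Schmidt~\cite{schmidt}, who builds on D.~de Jongh and R.~Parikh~\cite{dejongh-parikh}. Homomorphisms that are strictly monotone have been studied by H.~Friedman and A.~Weiermann~\cite{friedman-weiermann} and by A.~Chopra and F.~Pakhomov~\cite{chopra-pakhomov}. As in~\cite{friedman-weiermann,smirnov}, we allow a second order of labels at the leaves. This turns a class of trees into a transformation of orders, which can be decomposed by cutting at the first occurrence of certain labels. For trees with gap condition, a decomposition of this type has been given by A.~Freund~\cite{freund}. Our upper bound refines the cutting argument from~\cite[Section~3]{smirnov}. For the lower bound we adapt a method from~\cite[Section~4]{smirnov}, where widths are shown to be fixed points of Veblen functions by grafting trees and changing their roots. What is new is the ordinal $\gamma$ from step~(3), its evaluation, and the proof that both arguments can be made to meet at~$\varphi^\gamma$.

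\section{Blocks and weights}\label{sect:weights}

In this section we collect the known results on which we rely. We then assign an ordinal weight to each well partial order. This weight will drive all our inductions.

A function $f:X\to Y$ between quasi orders is a quasi embedding if $f(x)\leq f(x')$ entails $x\leq x'$. For $x\in X$ we consider the suborders
\begin{equation*}
L_X(x)=\{y\in X\,|\,x\not\leq y\}\qquad\text{and}\qquad I_X(x)=\{y\in X\,|\,x\not\leq y\text{ and }y\not\leq x\}.
\end{equation*}
In the disjoint union $X\sqcup Y$, elements of different summands are incomparable. In the linear sum $X+Y$, each element of $X$ lies strictly below each element of~$Y$. Linear sums along an ordinal are defined in the same way. We write $\Pf(X)$ for the set of finite subsets of~$X$, where $a\leq b$ means that each element of $a$ lies below some element of~$b$. A well partial order (wpo) is an antisymmetric wqo. The following facts hold for all well quasi orders. For (F1) to (F5) we refer to~\cite{dejongh-parikh,dss}, while (F6) is proved in~\cite{abriola}.
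\begin{enumerate}[label=(F\arabic*)]
\item We have $o(X)=\sup_{x\in X}(o(L_X(x))+1)$ and $w(X)=\sup_{x\in X}(w(I_X(x))+1)$, as well as $w(X)\leq o(X)$.
\item If there is a quasi embedding $X\to Y$, then $o(X)\leq o(Y)$ and $w(X)\leq w(Y)$.
\item If $X$ is the union of suborders $X_1,\dots,X_n$, then $o(X)$ is bounded by the natural sum $o(X_1)\oplus\dots\oplus o(X_n)$.
\item The linear sum $X$ of orders $X_i$ for $i<\theta$ satisfies $o(X)=\sum_{i<\theta}o(X_i)$ and $w(X)=\sup_{i<\theta}w(X_i)$.
\item If $X$ is a wpo, then $o(X)$ is the largest order type of a linear extension of~$X$.
\item We have $o(\Pf(X))\leq 2^{o(X)}$. If $w(X)$ is infinite, then $w(\Pf(X))\geq 2^{w(X)}$.
\end{enumerate}
A downward closed subset of an order will be called a downset. By (F1) and (F2) we have $o(D)<o(X)$ for any proper downset $D$ of~$X$.

The Veblen hierarchy starts with $\varphi_0(\xi)=\omega^\xi$. For $\alpha>0$, the function $\varphi_\alpha$ enumerates the common fixed points of all $\varphi_\beta$ with $\beta<\alpha$. The values of $\varphi_1$ are the $\varepsilon$-numbers. Each of them is closed under natural sums and under exponentiation. They can also be described as the ordinals $\rho>\omega$ with $2^\rho=\rho$. We put
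\begin{equation*}
\varphi^\gamma=\varphi_{\beta_1}\circ\dots\circ\varphi_{\beta_n}\qquad\text{for }\gamma=\omega^{\beta_1}+\dots+\omega^{\beta_n}\text{ with }\beta_1\geq\dots\geq\beta_n.
\end{equation*}
In particular, $\varphi^0$ is the identity. These functions form the hyperation of $\varphi_0$ in the sense of D.~Fern\'andez-Duque and J.~Joosten~\cite{hyperations}. As we have $\varphi_\beta\circ\varphi_\alpha=\varphi_\alpha$ for $\beta<\alpha$, we get
\begin{equation*}
\varphi^{\gamma+\delta}=\varphi^\gamma\circ\varphi^\delta.
\end{equation*}
Let us also note that $\varphi^\gamma$ maps $\varepsilon$-numbers to $\varepsilon$-numbers, that $\varphi^\gamma$ fixes all values of $\varphi_\alpha$ if we have $\gamma<\omega^\alpha$, and that $\gamma\geq\omega^\beta$ entails $\varphi^\gamma(\xi)\geq\varphi_\beta(\xi)$.

The incomparability graph of a wpo $Q$ has an edge between any two incomparable elements. We refer to its connected components as the blocks of~$Q$. If there is exactly one block, then $Q$ is called connected. An element outside of a block is comparable with all elements of the latter. By following edges, one sees that it lies above all of them or below all of them. Hence $Q$ is the linear sum of its blocks $Q_i$, which are indexed by the ordinals below some~$\theta$. We write $Q_{<i}$ for the sum of the blocks $Q_j$ with $j<i$. Note that all minimal elements of $Q$ lie in~$Q_0$.

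A downset of a connected order can have many blocks. However, a single point suffices to join them:

\begin{lemma}\label{lem:one-point}
Consider a connected wpo $C$ and a downset $D$ with $\emptyset\neq D\neq C$. There is an element $p\in C\setminus D$ such that $D\cup\{p\}$ is a connected downset of~$C$.
\end{lemma}
\begin{proof}
Let $A$ be the first block of~$D$. We write $P$ for the set of elements of $C\setminus A$ that do not lie above all of~$A$. This set is disjoint from~$D$. It is non-empty since $C$ is connected. Pick a minimal element $p$ of~$P$. Any $c<p$ lies in~$A$, for otherwise it would lie in~$P$. Hence $D\cup\{p\}$ is a downset. As $p$ lies below no element of~$D$, it is incomparable with some element of~$A$ and with every element of~$D\setminus A$. It follows that $D\cup\{p\}$ is connected.
\end{proof}

We now come to our central notion.

\begin{definition}\label{def:weight}
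The weight of a wpo $Q$ with blocks $Q_i$ for $i<\theta$ is the ordinal sum
\begin{equation*}
\wt{Q}=\sum_{i<\theta}\omega^{\ind(Q_i)}.
\end{equation*}
Here the index $\ind(C)$ of a connected wpo $C$ is the least ordinal $\alpha$ such that we have $\wt{D}<\omega^\alpha$ for every proper downset $D$ of~$C$.
\end{definition}

This amounts to a definition of $\ind(C)$ by recursion on $o(C)$, since the blocks of a proper downset have smaller maximal order type. The empty order has weight zero. A connected order has index zero precisely if it is a single point. Hence the latter is the only order of weight one. Let us record how weights behave under the operations that we will use.

\begin{lemma}\label{lem:weights}
The following hold for any wpo~$Q$:
\begin{enumerate}[label=(\alph*)]
\item For $Q=D+E$ we have $\wt{Q}=\wt{D}+\wt{E}$.
\item For any proper downset $D$ of $Q$ we have $\wt{D}<\wt{Q}$.
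\item If $\wt{Q}$ is a power of $\omega$ and we have $Q=D+E$ with $E\neq\emptyset$, then $\wt{E}=\wt{Q}$.
\item If $\wt{Q}$ is neither zero nor a power of~$\omega$, then we can write $Q=D+E$ with $0<\wt{D},\wt{E}<\wt{Q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) is immediate. For~(b), let $Q_i$ be the first block that is not contained in~$D$. We then have $D=Q_{<i}+D'$ for a proper downset $D'$ of~$Q_i$. This yields
\begin{equation*}
\wt{D}=\wt{Q_{<i}}+\wt{D'}<\wt{Q_{<i}}+\omega^{\ind(Q_i)}\leq\wt{Q}.
\end{equation*}
Part~(c) follows from~(a) and~(b), since powers of $\omega$ are closed under addition. In the situation of~(d) we have $\omega^\beta<\wt{Q}<\omega^{\beta+1}$ for some~$\beta$. Hence we can write $\wt{Q}=\omega^\beta+\gamma$ with $0<\gamma<\wt{Q}$. Let $i$ be minimal with $\wt{Q_{<i}}\geq\omega^\beta$. We claim that equality holds. If $i$ is a limit, this is true by continuity. For $i=j+1$ we have $\wt{Q_{<j}}<\omega^\beta$, which forces $\ind(Q_j)=\beta$ and hence $\wt{Q_{<i}}=\omega^\beta$. Now $D=Q_{<i}$ and $E=Q\setminus D$ have weights $\omega^\beta$ and~$\gamma$.
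\end{proof}

\section{Computing the index}

The recursive definition of the index is convenient for proofs but not for examples. In the present section we replace it by an explicit description.

Consider a wpo $C$ and write $o(C)=\lambda+n$, where $n$ is finite and $\lambda$ is zero or a limit. By a limit part of $C$ we mean a downset $C_0$ with $o(C_0)=\lambda$ and $|C\setminus C_0|=n$. To obtain one, take the first $\lambda$ elements in a linear extension of type $\lambda+n$. They cannot have a linear extension of type above~$\lambda$, since we could append the other $n$ elements to it, against~(F5). If $C$ is connected and we have $n>0$, then Lemma~\ref{lem:one-point} yields downsets
\begin{equation}\label{eq:chain}
C_0\subsetneq C_1\subsetneq\dots\subsetneq C_n=C
\end{equation}
such that $C_1,\dots,C_n$ are connected (for $\lambda=0$ we let $C_1$ consist of one minimal element). By Definition~\ref{def:weight}, the indices of $C_1,\dots,C_n$ increase strictly. We can use this to locate the index up to an error of one.

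\begin{lemma}\label{lem:index-bounds}
We have $\wt{Q}\leq\omega^{o(Q)}$ for any wpo~$Q$. For any connected wpo $C$ we have $\ind(C)\leq o(C)\leq\ind(C)+1$.
\end{lemma}
\begin{proof}
First note that $\sum_i\omega^{\gamma_i}\leq\omega^{\sum_i\gamma_i}$ holds for any sequence of ordinals $\gamma_i>0$. This follows by induction on its length, as $\delta\leq\omega^\beta$ and $\gamma>0$ entail $\delta+\omega^\gamma\leq\omega^{\beta+\gamma}$. Due to~(F4) we thus get $\wt{Q}\leq\omega^{o(Q)}$, provided that $\ind(Q_i)\leq o(Q_i)$ holds for all blocks. We can now prove $\ind(C)\leq o(C)$ by induction on~$o(C)$. Indeed, the induction hypothesis yields $\wt{D}\leq\omega^{o(D)}<\omega^{o(C)}$ for any proper downset~$D$.

The last inequality is also shown by induction on $o(C)=\lambda+n$. We claim that any connected wpo $C'$ with $\lambda\leq o(C')<\lambda+\omega$ has index at least~$\lambda$. Given $\beta<\lambda$, let $E$ consist of the first $\beta+1$ elements in a maximal linear extension of a limit part of~$C'$. As $E$ is a proper downset of this limit part, we have $\beta<o(E)<\lambda$. By Lemma~\ref{lem:one-point} and~(F3) we find a connected downset $E'$ of $C'$ with $\beta<o(E')<\lambda$. The induction hypothesis yields $\beta\leq\ind(E')<\ind(C')$, which proves the claim. For $n=0$ we apply the latter to $C$ itself. For $n>0$ we apply it to the order $C_1$ from~(\ref{eq:chain}), to get $\ind(C)\geq\lambda+(n-1)$.
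\end{proof}

It remains to decide between the two possible values.

\begin{theorem}\label{thm:index}
Consider a connected wpo $C$ with $o(C)=\lambda+n$ and limit part~$C_0$.
\begin{enumerate}[label=(\alph*)]
\item For $\lambda=0$ we have $\ind(C)=n-1$.
\item For $n=0$ we have $\ind(C)=\lambda$.
\item For $\lambda,n>0$ we put $\mu=\sup\{o(B)\,|\,B\text{ is a block of }C_0\}$. We then have
\begin{equation*}
\ind(C)=\begin{cases}
\lambda+n & \text{if $\mu=\lambda$ or if $\lambda$ is an $\varepsilon$-number},\\
\lambda+(n-1) & \text{otherwise}.
\end{cases}
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(b) is immediate by the previous lemma, so we assume $n>0$. The same lemma yields $\wt{C_0}\leq\omega^\lambda$. If we have $\wt{C_0}=\omega^\lambda$, then the order $C_1$ from~(\ref{eq:chain}) has index above~$\lambda$, so that we get $\ind(C)=\lambda+n$.

Let us show that $\wt{C_0}<\omega^\lambda$ entails $\ind(C)<\lambda+n$ and hence $\ind(C)=\lambda+(n-1)$. Note that this covers part~(a). It suffices to prove the following by induction on~$k$: If a wpo $Q$ has a downset $A$ with
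\begin{equation*}
|Q\setminus A|\leq k,\qquad o(A)\leq\lambda\qquad\text{and}\qquad\wt{A}<\omega^\lambda,
\end{equation*}
then we have $\wt{Q}<\omega^{\lambda+k}$. For $k=0$ there is nothing to show. In the step from $k$ to $k+1$, we first assume that $Q$ is connected. Let $D$ be a proper downset of~$Q$. If $D$ omits an element of $Q\setminus A$, then we get $\wt{D}<\omega^{\lambda+k}$ by the induction hypothesis for $D$ and $D\cap A$. Otherwise $D$ omits an element of~$A$. In this case we have $o(D\cap A)<\lambda$ and hence $o(D)<\lambda$, so that Lemma~\ref{lem:index-bounds} yields $\wt{D}<\omega^\lambda$. We have thus shown $\wt{Q}\leq\omega^{\lambda+k}$ in the connected case. In general we can write $Q=P+B_1+\dots+B_m$, where $P$ is contained in $A$ and $B_1,\dots,B_m$ are the finitely many blocks that are not. We may assume $m>0$ and observe $A=P+(B_1\cap A)$. Hence $P$ and all $B_j\cap A$ have weight below~$\omega^\lambda$. The connected case yields $\wt{B_j}\leq\omega^{\lambda+k}$, and we get $\wt{Q}<\omega^{\lambda+k+1}$.

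To complete the proof of~(c), we show that $\wt{C_0}=\omega^\lambda$ holds if, and only if, we have $\mu=\lambda$ or $\lambda$ is an $\varepsilon$-number. Let $\theta\leq\lambda$ be the order type of the set of blocks of~$C_0$. For $\mu=\lambda$, the indices of these blocks have supremum~$\lambda$, by Lemma~\ref{lem:index-bounds}. This yields $\wt{C_0}=\omega^\lambda$. From now on we assume $\mu<\lambda$. If $\lambda$ is an $\varepsilon$-number, then $\lambda\leq\mu\cdot\theta$ forces $\theta=\lambda$, so that we get $\wt{C_0}\geq\theta=\omega^\lambda$. Conversely, assume that we have $\wt{C_0}=\omega^\lambda$. By Lemmas~\ref{lem:weights}(c) and~\ref{lem:index-bounds} we obtain $o(E)=\lambda$ whenever we have $C_0=D+E$ with $E\neq\emptyset$. In view of $\mu<\lambda$, it follows that $C_0$ has no last block. We can thus pick such a decomposition with $o(D)\geq\mu$, which shows $\mu+\lambda=\lambda$. Now we get
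\begin{equation*}
\omega^\mu\cdot\omega^\lambda=\omega^\lambda=\wt{C_0}\leq\omega^\mu\cdot\theta\leq\omega^\mu\cdot\lambda.
\end{equation*}
This entails $\omega^\lambda\leq\lambda$, so that $\lambda$ is an $\varepsilon$-number.
\end{proof}

In particular, the connected orders of index zero and one are the antichains with one and two elements, respectively.

\section{Relativized trees}

In this section we consider trees in which the leaves may have labels from a second order~$X$. These leaves serve as placeholders for subtrees. We use two versions, which differ in the way in which the placeholders compare with other labels. One version is suited to upper bounds and the other to lower bounds.

Let $q\langle t_1,\dots,t_n\rangle$ be the tree with root label $q$ and immediate subtrees $t_1,\dots,t_n$. By a subtree we always mean a node together with all its descendants. A tree with a single node is identified with its label. The following observations are immediate:
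\begin{enumerate}[label=(H\arabic*)]
\item We have $s\leq t$ for any subtree $s$ of~$t$.
\item If the root label of $t$ is greater than or equal to~$q$ and we have $s_i\leq t$ for all~$i$, then we get $q\langle s_1,\dots,s_n\rangle\leq t$.
\end{enumerate}

\begin{definition}
Consider a wpo $Q$, an element $q\in Q$ and a wqo~$X$.
\begin{enumerate}[label=(\roman*)]
\item The suborder $\T(Q,X)$ of $\T(Q\sqcup X)$ consists of the trees in which labels from $X$ occur at leaves only.
\item The suborder $\B_q(Q,X)$ of $\T(Q+X)$ consists of the trees with root label $q$ in which all leaves have labels from~$X$ and all other nodes have labels from~$Q$.
\item The suborder $\T_q(Q)$ of $\T(Q)$ consists of the trees with root label~$q$.
\end{enumerate}
In~(i) we also allow $Q$ to be empty.
\end{definition}

All of these are well quasi orders, by Kruskal's theorem. Note that we have $\T(Q,\emptyset)=\T(Q)$. Given $D\subseteq Q$ and $t\in\T(Q,X)$, we look at the minimal nodes of $t$ with a label outside of~$D$. The subtrees at these nodes will be called the $D$-exits of~$t$. Our upper bounds rely on the following result.

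\begin{lemma}\label{lem:cut}
Consider a wpo $Q$, a suborder $D\subseteq Q$ and a wqo~$X$.
\begin{enumerate}[label=(\alph*)]
\item Assume that we have $U,Z\subseteq\T(Q,X)$ and that each tree in $U$ is equivalent to one whose $D$-exits lie in~$Z$. Then there is a quasi embedding $U\to\T(D,Z)$.
\item If we have $Q=D+E$, then each tree in $\T(Q,X)$ is equivalent to one whose $D$-exits lie in $\T(E,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(a) we pass to an equivalent tree as in the assumption. We then replace each $D$-exit $z$ by a leaf with label~$z$. A homomorphism between two of the resulting trees maps nodes with labels in $D$ to nodes of the same kind. It maps a leaf with label $z\in Z$ to a leaf with a label $z'\geq z$. If we insert a homomorphism $z\to z'$ at each such leaf, we get a homomorphism between the trees before the replacement.

For~(b) we consider $t\in\T(Q,X)$ and delete all nodes that have a label in $D$ and an ancestor with label in~$E$. The remaining nodes form a tree $t'$ with $D$-exits in $\T(E,X)$. The inclusion shows $t'\leq t$. Define $f:t\to t'$ as the identity on~$t'$, and let it map each deleted node to its closest ancestor with label in~$E$. This respects the labels, as $D$ lies below~$E$. To see that $f$ is monotone, consider nodes $a<b$. If $b$ is not deleted, we have $f(a)\leq a<b=f(b)$. Now assume that $b$ is deleted. If $f(a)$ has a label in~$E$, we get $f(a)\leq f(b)$ by the choice of~$f(b)$. Otherwise no node up to and including $a$ has a label in~$E$, so that we have $f(a)=a<f(b)$.
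\end{proof}

For the lower bounds we reverse the process and graft trees onto leaves. The next lemma will be applied with $P=Q$ and with $P=Q+X$.

\begin{lemma}\label{lem:graft}
Consider a wqo $P$, a partially ordered downset $D\subseteq P$ and elements $q\in D$ and $r\in P\setminus D$. Let $Y\subseteq\T(P)$ be a set of trees with root label~$r$. We obtain a quasi embedding $\B_q(D,Y)\to\T(P)$ if we replace each leaf with label $y$ by a copy of the tree~$y$.
\end{lemma}
\begin{proof}
Write $s^*$ for the image of $s\in\B_q(D,Y)$. We view $s$ as a subset of $s^*$, by identifying each leaf with the root of the corresponding copy. Given a homomorphism $f:s^*\to t^*$, let $\pi:t^*\to t$ be the monotone function that collapses each copy to its leaf. We show that the restriction of $\pi\circ f$ to $s$ respects the labels from $D+Y$. Consider a node with label in~$D$. If $f$ maps it into a copy, then $\pi\circ f$ maps it to a leaf, whose label lies above all of~$D$. Otherwise $\pi\circ f$ agrees with $f$ on this node. Now consider a leaf of $s$ with label~$y$. As a node of $s^*$ it has label~$r$, which lies below no element of~$D$. Hence $f$ maps it into the copy of some $y'\in Y$. By monotonicity, the entire copy of $y$ is mapped into this copy of~$y'$. This yields $y\leq y'$, as required.
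\end{proof}

We conclude the section with some first estimates on the width.

\begin{lemma}\label{lem:widths}
Consider a wpo $Q$, elements $q,r\in Q$ and a wqo~$X$.
\begin{enumerate}[label=(\alph*)]
\item For $r\not\leq q$ we have $w(\B_r(Q,X))\leq w(\B_q(Q,X))$ and $w(\T_r(Q))\leq w(\T_q(Q))$. If $q$ and $r$ lie in the same block, then we get equality in both cases.
\item We have $w(\B_q(Q,X))\geq w(X)$. If $w(X)$ is infinite, then we even have $w(\B_q(Q,X))\geq 2^{w(X)}$.
\item For any $x\in X$ we have $w(\B_q(Q,X))>w(\B_q(Q,I_X(x)))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that $s$ has root label $r\not\leq q$. A homomorphism $q\langle s\rangle\to q\langle t\rangle$ cannot map the root of $s$ to the root of $q\langle t\rangle$. Hence it maps $s$ into~$t$. So $s\mapsto q\langle s\rangle$ is a quasi embedding on the trees with root label~$r$. This proves the inequalities in~(a). They yield equality for incomparable elements and hence within each block.

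For~(b) and~(c) we observe that a homomorphism between trees in $\B_q(Q,X)$ maps leaves to leaves. Thus $\{x_1,\dots,x_n\}\mapsto q\langle x_1,\dots,x_n\rangle$ is a quasi embedding of $\Pf(X)\setminus\{\emptyset\}$ into $\B_q(Q,X)$. Now~(b) follows by restricting to singletons and by~(F6), respectively. The omission of the least element $\emptyset$ is harmless due to~(F4). Our observation also shows that $q\langle x\rangle$ is incomparable with every tree in $\B_q(Q,I_X(x))$. Together with~(F1) this yields~(c).
\end{proof}

\section{Matching bounds}

We now show that both transformations from the previous section act on $\varepsilon$-numbers like the function $\varphi^{\wt{Q}}$. Let us start with the upper bound.

\begin{proposition}\label{prop:upper}
For any wpo $Q$, any wqo $X$ and any $\varepsilon$-number $\xi>o(X)$ we have
\begin{equation*}
o(\T(Q,X))<\varphi^{\wt{Q}}(\xi).
\end{equation*}
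If we have $\wt{Q}=\omega^\alpha$ with $\alpha>0$, then we also get $o(\T(Q))\leq\varphi_\alpha(0)$.
\end{proposition}
\begin{proof}
We use induction on $\wt{Q}$, for all $X$ and $\xi$ simultaneously. For $\wt{Q}=0$ we have $\T(Q,X)\cong X$. For $\wt{Q}=1$ the order $Q$ consists of a single element~$q$. On the trees with root label~$q$, we get a quasi embedding into $\Pf(X)$ by collecting the labels from~$X$. All other trees are elements of~$X$. Hence (F3) and (F6) yield
\begin{equation*}
o(\T(Q,X))\leq o(X)\oplus 2^{o(X)}<\xi=\varphi^1(\xi).
\end{equation*}
If $\wt{Q}>1$ is not a power of~$\omega$, we write $Q=D+E$ as in Lemma~\ref{lem:weights}(d). By Lemma~\ref{lem:cut} and two applications of the induction hypothesis we get
\begin{equation*}
o(\T(Q,X))\leq o(\T(D,\T(E,X)))<\varphi^{\wt{D}}\bigl(\varphi^{\wt{E}}(\xi)\bigr)=\varphi^{\wt{Q}}(\xi).
\end{equation*}

Finally, assume that we have $\wt{Q}=\omega^\alpha$ with $\alpha>0$. We put $\eta(\emptyset)=\varphi_\alpha(0)$ and $\eta(X)=\varphi_\alpha(o(X)+1)$ for $X\neq\emptyset$. Then $\eta(X)$ is an $\varepsilon$-number with $o(X)<\eta(X)<\varphi_\alpha(\xi)$. Both claims of the proposition follow if we show
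\begin{equation*}
o(\T(Q,X))\leq\eta(X).
\end{equation*}
We do this by side induction on~$o(X)$. Abbreviate $L(t)=L_{\T(Q,X)}(t)$. In view of~(F1), it suffices to prove $o(L(t))<\eta(X)$ by a further induction on the size of the tree~$t$. If $t$ is a single leaf $x\in X$, then we have $L(t)=\T(Q,L_X(x))$. Here the side induction hypothesis yields $o(L(t))\leq\eta(L_X(x))<\eta(X)$. Now consider $t=r\langle s_1,\dots,s_n\rangle$ with $r\in Q$ and $n\geq 0$. We put
\begin{equation*}
D=L_Q(r)\qquad\text{and}\qquad Z=X\cup L(s_1)\cup\dots\cup L(s_n)\subseteq\T(Q,X).
\end{equation*}
Inductively we have $o(Z)<\eta(X)$, due to~(F3). Let $z$ be a $D$-exit of a tree in~$L(t)$. By~(H1) we have $t\not\leq z$. Unless $z$ lies in~$X$, its root label is greater than or equal to~$r$, so that (H2) yields $s_i\not\leq z$ for some~$i$. In any case we get $z\in Z$. As $D$ is a proper downset of~$Q$, we have $\wt{D}<\omega^\alpha$. Now Lemma~\ref{lem:cut}(a) and the main induction hypothesis yield
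\begin{equation*}
o(L(t))\leq o(\T(D,Z))<\varphi^{\wt{D}}(\eta(X))=\eta(X),
\end{equation*}
where the equality holds because $\eta(X)$ is a value of~$\varphi_\alpha$.
\end{proof}

The matching lower bound holds for the width, and hence for the maximal order type as well.

\begin{proposition}\label{prop:lower}
Let $q$ be a minimal element of a wpo~$Q$. For any wqo $X$ and any $\varepsilon$-number $\xi\leq w(X)$ we have
\begin{equation*}
w(\B_q(Q,X))\geq\varphi^{\wt{Q}}(\xi).
\end{equation*}
\end{proposition}
\begin{proof}
Again we use induction on~$\wt{Q}$. For $\wt{Q}=1$ we can invoke Lemma~\ref{lem:widths}(b), since we have $\varphi^1(\xi)=\xi$. If $\wt{Q}$ is not a power of~$\omega$, we write $Q=D+E$ as in Lemma~\ref{lem:weights}(d) and pick a minimal element $r$ of~$E$. Lemma~\ref{lem:graft} provides a quasi embedding of $\B_q(D,\B_r(E,X))$ into $\B_q(Q,X)$. So the claim follows by two applications of the induction hypothesis.

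It remains to treat a weight $\omega^\alpha$ with $\alpha>0$. For $\zeta\leq\xi$, let $\rho(\zeta)$ be the least value of $w(\B_{q'}(Q',X'))$, where $Q'$ is any wpo of weight $\omega^\alpha$, the element $q'\in Q'$ is minimal, and $X'$ is any wqo with $w(X')\geq\omega+1+\zeta$. The triple from the proposition is admissible for all $\zeta\leq\xi$, due to $\omega+1+\xi=\xi$. Hence $\rho(\zeta)$ is defined, and it suffices to prove $\rho(\xi)\geq\varphi_\alpha(\xi)$. We will show that $\rho$ is strictly increasing and that its values lie in the range of~$\varphi_\alpha$. The desired inequality follows, since $\varphi_\alpha$ is the increasing enumeration of this range.

Fix $\zeta\leq\xi$. To simplify the notation, we now write $(Q,q,X)$ for a triple at which the minimum $\rho=\rho(\zeta)$ is attained. Given $\zeta'<\zeta$, we use~(F1) to find an $x\in X$ with $w(I_X(x))\geq\omega+1+\zeta'$. Then Lemma~\ref{lem:widths}(c) yields $\rho>\rho(\zeta')$. By part~(b) of the same lemma we also have $\rho>\omega$.

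If $Q$ has a last block $C\neq Q$, then we get $\wt{C}=\omega^\alpha$ by Lemma~\ref{lem:weights}(c). For a minimal element $r$ of~$C$, Lemma~\ref{lem:widths}(a) yields $w(\B_r(C,X))\leq\rho$. Thus the minimum is also attained at $(C,r,X)$. So we may assume that $Q$ is connected or has no last block. In both cases we have the following properties:
\begin{enumerate}[label=(\roman*)]
\item For each $\beta<\alpha$ there is a proper downset $D$ of $Q$ with $\wt{D}\geq\omega^\beta$.
\item For any proper downset $D$ of $Q$ and any minimal element $d$ of~$D$, there is a wqo $Y$ with $w(Y)\geq\rho\geq w(\B_d(D,Y))$.
\end{enumerate}
When $Q$ is connected, (i) holds by the minimality of $\alpha=\ind(Q)$. When there is no last block, it holds because $\omega^\alpha$ is the supremum of the weights $\wt{Q_{<i}}$ with $Q_{<i}\neq Q$. To prove~(ii) in the connected case, pick any $r\in Q\setminus D$ and put $Y=\B_r(Q,X)$. Here Lemma~\ref{lem:widths}(a) yields $w(Y)=\rho$. In the other case we write $Q=Q_{<i}+E$ with $D\subseteq Q_{<i}$ and $E\neq\emptyset$. We then put $Y=\B_r(E,X)$ for a minimal element $r$ of~$E$. As $E$ has weight~$\omega^\alpha$, the definition of $\rho$ ensures $w(Y)\geq\rho$. In either case, Lemma~\ref{lem:graft} provides a quasi embedding $\B_d(D,Y)\to\B_d(Q,X)$. The codomain has width~$\rho$, since $d$ and $q$ are minimal in $Q$ and thus lie in the same block. This establishes~(ii).

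Let us first apply~(ii) to $D=\{q\}$, which is a proper downset in view of $\alpha>0$. Together with Lemma~\ref{lem:widths}(b) we get $\rho\geq 2^\rho$. Due to $\rho>\omega$, this means that $\rho$ is an $\varepsilon$-number. For $\beta<\alpha$ we now take $D$ as in~(i) and $Y$ as in~(ii). Since we have $\wt{D}<\omega^\alpha$, the induction hypothesis yields
\begin{equation*}
\rho\geq w(\B_d(D,Y))\geq\varphi^{\wt{D}}(\rho)\geq\varphi_\beta(\rho).
\end{equation*}
Hence $\rho$ is a fixed point of all $\varphi_\beta$ with $\beta<\alpha$, so that it is a value of~$\varphi_\alpha$.
\end{proof}

In the previous proof, the order $X$ was needed to ensure $\rho>\omega$. The next result shows that a connected order with three elements can get there on its own.

\begin{proposition}\label{prop:connected}
If $C$ is a connected wpo with at least three elements, then we have $w(\T_r(C))\geq\varphi_{\ind(C)}(0)$ for any $r\in C$.
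\end{proposition}
\begin{proof}
By Lemma~\ref{lem:widths}(a), the ordinal $\rho=w(\T_r(C))$ does not depend on~$r$. We first show $\rho>\omega$. Since $C$ has no least element, it has distinct minimal elements $u$ and~$v$. As it is connected, some third element $p$ is incomparable with one of them, say with~$v$. Note that we have $p\not\leq u$. Consider the trees that consist of a single path with labels
\begin{equation*}
v,x_1,v,x_2,\dots,v,x_m\qquad\text{for }m>0\text{ and }x_i\in\{u,p\},
\end{equation*}
read from the root. The label $v$ is incomparable with both $u$ and~$p$. So a homomorphism between two such paths sends neighbouring nodes to distinct nodes, which makes it injective. It also preserves the label~$p$. For each $m\geq 3$, it follows that the $m$ paths with exactly one occurrence of $p$ are pairwise incomparable. All of them are incomparable with the path $v,p,v,p$. By~(F1) we obtain $\rho=w(\T_v(C))>\omega$.

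Now observe that properties~(i) and~(ii) from the previous proof hold for $Q=C$ and $\alpha=\ind(C)$. Concerning~(ii), we pick $r\in C\setminus D$ and put $Y=\T_r(C)$, so that Lemma~\ref{lem:graft} yields a quasi embedding $\B_d(D,Y)\to\T_d(C)$. As before, we can use a downset with one element to see that $\rho$ is an $\varepsilon$-number. Then~(i), (ii) and Proposition~\ref{prop:lower} yield $\rho\geq\varphi_\beta(\rho)$ for all $\beta<\alpha$. This entails $\rho\geq\varphi_\alpha(0)$.
\end{proof}

\section{The invariants of the $h$-preorder}

In this section we put the previous results together. We then draw conclusions about forests, about specific orders of labels and about iterated $h$-preorders. Isomorphisms between quasi orders are understood modulo equivalence. In this sense, $\T(Q)$ does not change when we identify equivalent labels. So it is no restriction to assume that $Q$ is a wpo.

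Let $Q$ have blocks $Q_i$ for $i<\theta$. We write $R_i$ for the set of trees in $\T(Q_{<i+1})$ that have at least one label from~$Q_i$. Any tree in $\T(Q_{<i})$ can be mapped to a single node with such a label, and there is no homomorphism in the other direction. Hence $\T(Q)$ is the linear sum of the orders~$R_i$. Blocks with at most two elements can be analysed by hand:

\begin{lemma}\label{lem:small-blocks}
If $Q_i$ has one element, then all trees in $R_i$ are equivalent. If $Q_i$ has two elements, then $R_i$ is isomorphic to the linear sum of $\omega$ copies of $Q_i+\T(Q_{<i})$.
\end{lemma}
\begin{proof}
In the first case, each tree in $R_i$ contains the greatest available label. For the second case we write $Q_i=\{u,v\}$ and $D=Q_{<i}$. Let $u_n$ and $v_n$ be the paths with $n>0$ nodes and alternating labels $u,v$ that start with $u$ and $v$, respectively. They are incomparable and lie strictly below both $u_{n+1}$ and~$v_{n+1}$. By counting the alternations between the root and each node, one sees that any tree in $\T(Q_i)$ is equivalent to one of these paths. Due to Lemma~\ref{lem:cut}(b), we may thus focus on trees $t\in R_i$ whose $D$-exits are of the form $u_m$ or~$v_m$. Let us call the largest $m$ that occurs the level of~$t$.

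A homomorphism from a tree in $\T(Q_i)$ to $t$ has its range in a single exit. Conversely, a tree in $\T(Q_i)$ lies above $t$ as soon as it lies above all exits, since the other nodes can be mapped to its root. So if $t$ has level $n$ and only one of $u_n,v_n$ occurs as an exit, then $t$ is equivalent to this exit. If both occur, then $t$ lies strictly above $u_n$ and $v_n$ and strictly below $u_{n+1}$ and~$v_{n+1}$. In this case we define the trunk of $t$ as the set of nodes that are ancestors of both an exit $u_n$ and an exit~$v_n$. The trunk is a tree in $\T(D)$. Every tree in $\T(D)$ arises in this way, as we can attach $u_n$ and $v_n$ to each of its leaves.

It remains to show that two trees $s,t$ of level $n$ with both exits are compared in the same way as their trunks. A homomorphism $s\to t$ maps each node of the trunk to a node whose subtree lies above both $u_n$ and~$v_n$. No exit of $t$ has this property, so the image lies in the trunk of~$t$. Conversely, consider a homomorphism $f$ between the trunks. Each maximal subtree of $s$ that is disjoint from the trunk lies below $u_n$ or below~$v_n$. If it is attached to the node~$a$, we can thus map it into an exit of $t$ that has $f(a)$ as an ancestor. This extends $f$ to a homomorphism $s\to t$.
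\end{proof}

We can now prove our main result. The invariants of $\T(Q)$ itself are obtained for $i=\theta$.

\begin{theorem}\label{thm:main}
Consider a wpo $Q$ with blocks $Q_i$ for $i<\theta$. For $i\leq\theta$ we abbreviate $o_i=o(\T(Q_{<i}))$ and $w_i=w(\T(Q_{<i}))$. Both sequences start with zero and are continuous at limits. In the successor case we have
\begin{alignat*}{3}
o_{i+1}&=o_i+1&\quad&\text{and}\quad w_{i+1}=\max\{w_i,1\}\qquad&&\text{if }|Q_i|=1,\\
o_{i+1}&=(1+o_i)\cdot\omega&&\text{and}\quad w_{i+1}=\max\{w_i,2\}&&\text{if }|Q_i|=2,\\
o_{i+1}&=\varphi^{\gamma}(0)&&\text{and}\quad w_{i+1}=\varphi^{\gamma}(0)&&\text{if }|Q_i|\geq 3,
\end{alignat*}
with $\gamma=\sum_{j\leq i}\omega^{\ind(Q_j)}$ and with indices as in Theorem~\ref{thm:index}.
\end{theorem}
\begin{proof}
Since $\T(Q_{<i})$ is the linear sum of the orders $R_j$ with $j<i$, the claims about zero and limits follow from~(F4). Together with Lemma~\ref{lem:small-blocks} we also get the first two lines, in view of $o_i+(2+o_i)\cdot\omega=(1+o_i)\cdot\omega$.

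For the last line we write $D=Q_{<i}$ and $C=Q_i$. The ordinal $\xi=\varphi_{\ind(C)}(0)$ is an $\varepsilon$-number with $\varphi^\gamma(0)=\varphi^{\wt{D}}(\xi)$. Fix some $r\in C$. Propositions~\ref{prop:connected} and~\ref{prop:upper} yield
\begin{equation*}
\xi\leq w(\T_r(C))\leq w(\T(C))\leq o(\T(C))\leq\xi.
\end{equation*}
This settles the case $D=\emptyset$. Otherwise, let $q$ be a minimal element of~$D$. By Lemma~\ref{lem:graft} and Proposition~\ref{prop:lower} we get
\begin{equation*}
w(\T(D+C))\geq w(\B_q(D,\T_r(C)))\geq\varphi^{\wt{D}}(\xi).
\end{equation*}
For the upper bound we consider an arbitrary $t\in\T(D+C)$. If we replace all labels from $D$ by~$r$, we obtain a tree $x\in\T(C)$ with $t\leq x$. The order $Z=L_{\T(C)}(x)$ satisfies $o(Z)<\xi$. Any tree $s$ with $t\not\leq s$ is equivalent to one whose $D$-exits lie in~$\T(C)$, by Lemma~\ref{lem:cut}(b). Due to $x\not\leq s$ and~(H1), these exits do in fact lie in~$Z$. Now Lemma~\ref{lem:cut}(a) and Proposition~\ref{prop:upper} yield
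\begin{equation*}
o(L_{\T(D+C)}(t))\leq o(\T(D,Z))<\varphi^{\wt{D}}(\xi).
\end{equation*}
By~(F1) we can conclude $o(\T(D+C))\leq\varphi^{\wt{D}}(\xi)$, as needed.
\end{proof}

The theorem covers forests as well. To see this, let $1+Q$ be the extension of $Q$ by a new least element~$\bot$. We get an order embedding $\F(Q)\to\T(1+Q)$ if we join the trees of a forest by a new root with label~$\bot$. Every tree is equivalent to one in the range. Indeed, we can add such a root and then merge all other nodes with label $\bot$ into their parents. This shows
\begin{equation*}
\F(Q)\cong\T(1+Q).
\end{equation*}
For finite orders of labels, the result takes a particularly simple form.

\begin{corollary}\label{cor:finite}
Consider a finite partial order $Q$ with blocks of sizes $n_0,\dots,n_l$. Assume that $j$ is the largest index with $n_j\geq 3$. We then have
\begin{equation*}
w(\T(Q))=\varphi_{n_0-1}\circ\dots\circ\varphi_{n_j-1}(0).
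\end{equation*}
To obtain $o(\T(Q))$ from this ordinal, one goes through $i=j+1,\dots,l$ and adds one if $n_i=1$ or multiplies by $\omega$ if $n_i=2$. The invariants of $\F(Q)$ are the same. In particular, for $k\geq 3$ the orders $\T(\mathcal P(k))$ and $\F(\mathcal P(k))$ have width $\varphi_{2^k-3}(0)$ and maximal order type $\varphi_{2^k-3}(0)+1$.
\end{corollary}
\begin{proof}
The claims about $\T(Q)$ follow from Theorems~\ref{thm:main} and~\ref{thm:index}(a). In the case of forests we get an additional factor $\varphi_0$, which fixes all $\varepsilon$-numbers. The non-empty proper subsets form a single block of $\mathcal P(k)$. Indeed, the singletons are pairwise incomparable, and each of the other sets is incomparable with one of them. So the blocks of $\mathcal P(k)$ have sizes $1$, $2^k-2$ and~$1$.
\end{proof}

The following examples show that the ingredients of our formula are needed.

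\begin{remark}
Write $A_k$ for the antichain with $k$ elements. For $Q=A_3+A_3$, both invariants of $\T(Q)$ are equal to $\varphi_2(\varphi_2(0))$. This lies strictly between the bounds $\varphi_2(0)$ and $\varphi_5(0)$ from~(\ref{eq:smirnov}). For $Q=\omega^3+A_3$ they are equal to $\varphi_3(\varphi_2(0))$. So a chain of labels can have a large effect, even though we have $\T(\omega^3)\cong\omega^3$. Finally, let $N$ be the set of natural numbers, where $m$ lies strictly below $n$ if we have $m+2\leq n$. The orders $(A_2+\omega)\sqcup 1$ and $N\sqcup 1$ are connected. Both have maximal order type $\omega+1$ and width three. Their limit parts are $A_2+\omega$ and the connected order~$N$. By Theorem~\ref{thm:index}, their indices are $\omega$ and $\omega+1$. Hence the associated $h$-preorders have different invariants, namely $\varphi_\omega(0)$ and $\varphi_{\omega+1}(0)$.
\end{remark}

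The iterated $h$-preorders are given by $\T^0(Q)=Q$ and $\T^{m+1}(Q)=\T(\T^m(Q))$. In order to apply our theorem repeatedly, we need to know the blocks of $\T(Q)$. In view of Lemma~\ref{lem:small-blocks}, only the following piece is missing.

\begin{proposition}\label{prop:R-connected}
If $Q_i$ has at least three elements, then $R_i$ is connected.
\end{proposition}
\begin{proof}
Put $C=Q_i$. The trees with a single node $c\in C$ lie in one block $K$ of~$R_i$. For $t\in R_i$ we consider the non-empty set $A(t)=\{c\in C\,|\,c\leq t\}$. First assume $A(t)\neq C$. Since $C$ is connected, we find incomparable elements $c\in A(t)$ and $c'\in C\setminus A(t)$. We cannot have $t\leq c'$, as this would entail $c\leq c'$. So $t$ is incomparable with $c'$ and lies in~$K$.

Now assume $A(t)=C$. Then each element of $C$ lies below one of the finitely many labels of~$t$. As $C$ has no greatest element, it has distinct maximal elements $m$ and~$m'$. Some third element $c\in C$ is incomparable with one of them, say with~$m'$. Let $z$ be a path with alternating labels $c,m'$ that has more nodes than~$t$. No label of $t$ lies above both $c$ and~$m'$. So a homomorphism $z\to t$ would be injective, which is impossible. On the other hand we have $m\leq t$ and $m\not\leq z$, so that we get $t\not\leq z$ and $A(z)\neq C$. Thus $t$ is incomparable with~$z$, which lies in $K$ by the first case.
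\end{proof}

For a block with at least three elements, the maximal order type of $R_i$ is the ordinal $o_{i+1}$ from Theorem~\ref{thm:main}, since the latter is an $\varepsilon$-number above~$o_i$. By Theorem~\ref{thm:index}(b) we get $\ind(R_i)=o_{i+1}$. Together with Lemma~\ref{lem:small-blocks}, this computes the sequence of indices for $\T(Q)$ from the one for~$Q$. Hence Theorem~\ref{thm:main} determines the invariants of all iterates $\T^m(Q)$. We state the outcome in the connected case.

\begin{corollary}
Let $C$ be a connected wpo with at least three elements. We put $\alpha_0=\ind(C)$ and $\alpha_{m+1}=\varphi_{\alpha_m}(0)$. For any $m>0$ we then have
\begin{equation*}
o(\T^m(C))=w(\T^m(C))=\alpha_m.
\end{equation*}
\end{corollary}
\begin{proof}
Assume inductively that $\T^m(C)$ is connected with index $\alpha_m\geq 2$. By Theorem~\ref{thm:main}, both invariants of $\T^{m+1}(C)$ are equal to $\alpha_{m+1}$. This order is connected by Proposition~\ref{prop:R-connected}. As $\alpha_{m+1}$ is a limit, Theorem~\ref{thm:index}(b) shows that it is also the index.
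\end{proof}

\end{document}
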